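\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Long-range order and its breakdown in driven anharmonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
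\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\maketitle

\begin{abstract}
Harmonic theory predicts that two kinds of athermal driving let a planar crystal keep the long-range translational order which the Mermin--Wagner theorem forbids at equilibrium: momentum-conserving noise, and oscillating forces with random phases, as in chiral active crystals. We decide both predictions for defect-free anharmonic crystals. The first is correct: the displacements are sub-Gaussian and the density is hyperuniform, uniformly in volume and time. The second is false: cubic anharmonicity turns a driving of small amplitude $\eps$ into a static random stress, the mean square displacement in a box of side $L$ grows like $\eps^4\log L$, and the Bragg peaks vanish. For bounded driving, both conclusions hold for particles with a finite-range pair potential, such as harmonic discs, in boxes whose size is doubly exponential in $\eps^{-1/2}$.
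\end{abstract}

\section*{Introduction and main results}

This paper concerns the translational order of a damped crystal shaken by random forces which do not come from a heat bath. Let $\cL\subset\dR^d$ be a lattice with unit cell of volume one, and let $\Lambda=\cL/L\cL$ be the periodic box with $N=L^d$ sites, $L\geq2$. The particle labelled $x\in\Lambda$ sits at $x+u(x,t)$, and its displacement $u(x,t)\in\dR^d$ obeys
\begin{equation}\label{eq:main}
m\,\ddot u+\Gamma\dot u+\nabla^*a(\nabla u)=\xi,\qquad \Gamma=\gamma+\nu\,\nabla^*\nabla .
\end{equation}
Here $\cR\subset\cL\setminus\{0\}$ is a finite symmetric set of bonds which generates $\cL$, and
$$
\nabla u(x)=\big(u(x+r)-u(x)\big)_{r\in\cR}\in\cZ=(\dR^d)^{\cR}
$$
is the strain. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $\ell^2(\Lambda)$, and $\nabla^*$ for the adjoint of $\nabla$.

\medskip

The constants $m\geq0$, $\gamma>0$ and $\nu\geq0$ are a mass, a substrate drag and a viscosity. The map $a:\cZ\to\cZ$ gives the stress as a function of the strain, and the crystal is harmonic when $a$ is affine. We consider three driving forces $\xi$ of amplitude $\eps>0$.
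\begin{itemize}
\item[(W)] \emph{Conservative white noise:} $\xi=-\eps\nabla^*\dot B$, where the $B(x,\cdot)$ are independent standard Brownian motions in $\cZ$.
\item[(K)] \emph{Bounded pairwise kicks:} $\xi=-\eps\nabla^*\Theta(\nabla u,\eta_{\lfloor t\rfloor})$, where the $\eta_j(x)$ are independent standard Gaussian vectors, and the $\cZ$-valued map $\Theta$ is bounded by $1$ and $1$-Lipschitz in each argument. At small strain this includes equal and opposite kicks of uniformly distributed strength along the line joining two neighbours.
\item[(C)] \emph{Oscillating forces:} $\xi(x,t)=\eps\re\big(p\,e^{i(\Omega t+\theta_x)}\big)$, where $p\in\dC^d$, $\Omega>0$, and the phases $\theta_x$ are independent and uniform. For $d=2$ and $p=(1,-i)$ this is the self-propulsion of noiseless chiral active particles.
\end{itemize}
Let $\cL^*=\{G:\,G\cdot\cL\subset2\pi\dZ\}$ be the reciprocal lattice and $\bar u$ the spatial mean of $u$. Order is measured by
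$$
M=\frac1N\sum_x\dE|u(x)-\bar u|^2,\qquad
I(G)=\dE\Big|\frac1N\sum_xe^{iG\cdot u(x)}\Big|^2,\qquad
S(k)=\frac1N\Var\Big(\sum_xe^{ik\cdot(x+u(x))}\Big).
$$
These are the mean square displacement, the intensity of the Bragg peak at $G\in\cL^*$, and the diffuse part of the structure factor at $k\in L^{-1}\cL^*$.

\bigskip

At thermal equilibrium a planar system with short-range forces has no Bragg peaks \cite{mermin}, and its Gibbs states are translation invariant \cite{richthammer}. L.~Galliano, M.~Cates and L.~Berthier \cite{GCB} found numerically that this fails for particles driven by pairwise kicks: $M$ stays bounded, the Bragg peaks survive, and $S(k)$ is of order $|k|^2$. The last property is the hyperuniformity which D.~Hexner and D.~Levine \cite{HL} had traced to the conservation of the centre of mass. Linear elasticity accounts for these observations \cite{GCB,ikeda,MP,KH}. R.~Maire and A.~Plati \cite{MP}, who solve the harmonic case of \eqref{eq:main} with (W), ask whether anharmonic terms could disrupt the picture, and argue that they should not.

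Oscillating forces have been proposed as a second route to order. From linear and spherical models, H.~Ikeda and Y.~Kuroda \cite{IK,ikeda} predict that (C) allows crystalline order in every dimension. Y.~Kuroda, T.~Kawasaki and K.~Miyazaki \cite{KKM} conclude, from simulations of chiral harmonic discs and from linear elasticity, that planar chiral active crystals have true long-range translational order.

We know of no proof, or disproof, of either prediction for an anharmonic crystal. Linearisation is known to be unsafe in related problems. Nonlinear terms which break a conservation law can destroy hyperuniformity \cite{MC}. For the XY model with conservative noise, R.~Maire and Y.~Kuroda \cite{MK} find that rare events destroy an order which appears stable in perturbation theory.

\medskip

We first work with stress laws which exclude defects, and come back to particle systems in Theorem~\ref{th:part}.

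\smallskip
\noindent
{\bf Assumption $(\cA)$.} We have $a(z)=Az+b(z)$, where $A$ is symmetric, $\la\nabla w,A\nabla w\ra\geq\lambda\|\nabla w\|^2$ for some $\lambda>0$ and all $L$ and $w$, and $b$ is $\delta$-Lipschitz with
$$
\delta<\delta_*=\lambda\Big(1+\frac{4m\lambda}{\gamma_*^2}\Big)^{-1/2},
\qquad \gamma_*=\inf_{0<s\leq4|\cR|}\frac{\gamma+\nu s}{\sqrt s}.
$$

This is not a weak anharmonicity condition. If $a$ is the gradient of an energy whose Hessian lies between two positive constants $\lambda_0$ and $\lambda_1$, we may take $A=(\lambda_0+\lambda_1)/2$ and $\delta=(\lambda_1-\lambda_0)/2$. Then $(\cA)$ always holds in the overdamped case $m=0$, and it holds for $m>0$ when the damping is large enough.

Below, $c$ and $C$ are positive constants which may depend on the lattice and on the coefficients, but never on $L$, $t$ or $\eps$. The first prediction turns out to be correct.

\begin{thm}[Order under conservative noise]\label{th:order}
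Assume $(\cA)$ and let $d\geq1$. Let $\xi$ be given by {\rm (W)}, or by {\rm (K)} with $2\eps\leq\delta_*-\delta$, and start \eqref{eq:main} from the perfect lattice at rest. Then
\begin{equation}\label{eq:conc}
\dP\big(|F(u(t))-\dE F(u(t))|>s\big)\leq2\exp(-cs^2/\eps^2)
\end{equation}
for all $L$, all $t,s\geq0$ and all functions $F$ which are $1$-Lipschitz for $\|\cdot\|$. Moreover
$$
M\leq C\eps^2,\qquad I(G)\geq1-C\eps^2|G|^2,\qquad S(k)\leq C\eps^2|k|^2 .
$$
As $t\to\infty$, along the integers in case {\rm (K)}, the system converges in law to a steady state which satisfies the same bounds.
\end{thm}

For the second prediction we need some smoothness.

\smallskip
\noindent
{\bf Assumption $(\cB)$.} The map $a$ is $C^3$ with bounded derivatives of orders one to three, and $A_0=a'(0)$ is symmetric.
\smallskip

Under $(\cA)$ and $(\cB)$, equation \eqref{eq:main} with (C) has a time-periodic solution which attracts all others up to a translation (Proposition~\ref{prop:per}). We compute $M$ and $I(G)$ on this solution, and they do not depend on $t$.

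The outcome is governed by an explicit quadratic form. For $k$ in the Brillouin zone $\dB=\dR^d/\cL^*$, let $\hat\nabla(k)w=((e^{ik\cdot r}-1)w)_{r\in\cR}$ and
$$
\hat D=\hat\nabla^*A_0\hat\nabla,\qquad
\hat P(k,\omega)=\hat D(k)-m\omega^2+i\omega\big(\gamma+\nu\hat\nabla(k)^*\hat\nabla(k)\big).
$$
The acoustic tensor in the direction $n$ is $D_0(n)=\lim_{s\to0}s^{-2}\hat D(sn)$. With the symmetric bilinear map $q=\frac12a''(0)$, put
$$
\varphi(k)=\hat\nabla(k)\hat P(k,\Omega)^{-1}p,\qquad
J(k)=\tfrac12\,q\big(\varphi(k),\overline{\varphi(k)}\big)\in\cZ,\qquad
\sigma(k)=\sum_{r\in\cR}J_r(k)\otimes r .
$$
Thus $\sigma(k)$ is the mean stress exerted by the forced wave of wave vector $k$. For $d=2$ and $G\in\dR^2$ we define
\begin{equation}\label{eq:kappa}
\kappa(G)=\frac1{(2\pi)^2}\int_{S^1}\Var_k\big[G\cdot D_0(n)^{-1}\sigma(k)n\big]\,dn,
\end{equation}
where $dn$ is arc length and the variance is taken for $k$ uniform in $\dB$. Since $\sigma$ is continuous and $\sigma(0)=0$, the quadratic form $\kappa$ is nonzero unless $\sigma$ vanishes identically.

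\begin{thm}[No order under oscillating forces]\label{th:chiral}
Assume $(\cA)$ and $(\cB)$, let $d=2$, and let $\xi$ be given by {\rm (C)} with $\eps\leq1$. Then, for all $L$,
\begin{equation}\label{eq:msd}
\big|M-(\tr\kappa)\,\eps^4\log L\big|\leq C\,(\eps+\eps^5\log L).
\end{equation}
If $\kappa(G)>0$, there is a constant $C_G$ such that
\begin{equation}\label{eq:cross}
\sup_{L\geq2}\,\big|I(G)-L^{-\kappa(G)\eps^4}\big|\leq C_G\sqrt\eps,
\end{equation}
and such that, for every fixed $\eps<1/C_G$,
\begin{equation}\label{eq:zero}
\lim_{L\to\infty}I(G)=0 .
\end{equation}
\end{thm}

In a harmonic crystal the particles only oscillate at frequency $\Omega$, and $I(G)\geq1-C\eps^2|G|^2$ for all $L$. The cubic part of the energy rectifies these oscillations into a static stress of order $\eps^2$, which depends on the relative phases of nearby particles. It has been understood since D.~Nelson's work on impurities \cite{nelson} that a quenched random stress produces logarithmic fluctuations in planar linear elasticity. Here the driving creates such a stress by itself, through forces which conserve momentum. The main task is to control the remaining nonlinear terms uniformly in $L$.

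\begin{rem}\label{rem:d3}
For $d\geq3$ the driving {\rm (C)} does preserve order: under $(\cA)$ and $(\cB)$ we have $M\leq C\eps^2$. The borderline dimension is therefore two, as at equilibrium, and not zero as predicted in~\cite{IK}.
\end{rem}

\bigskip

Our last result is about \emph{particles with a pair potential} $U$, whose energy is far from convex. We assume that $U$ is $C^1$ on $(0,\infty)$ with locally Lipschitz derivative, is $C^4$ near the lattice distances, and vanishes beyond a range $r_c$ which is not a lattice distance. We let
$$
\cR=\{r\in\cL:\,0<|r|<r_c\},\qquad W(z)=\frac12\sum_{r\in\cR}U(|r+z_r|).
$$
The lattice is called \emph{stable} if $\cR$ generates $\cL$ and $\la\nabla w,W''(0)\nabla w\ra\geq\lambda\|\nabla w\|^2$ for some $\lambda>0$ and all $L$ and $w$. The particle system consists of $N$ particles in $\dR^d/L\cL$, with any mass $m\geq0$ and any drag $\gamma>0$, interacting through $U$ and driven by $\xi$.

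If $|\nabla u|\leq\rho$ everywhere, then $|u(x)-u(y)|\leq C\rho|x-y|$. For small $\rho$ only the bonds of $\cR$ interact, and the particles follow \eqref{eq:main} with $\nu=0$ and $a=W'$. The point is that they stay in this regime on very large scales.

\begin{thm}[Particle systems]\label{th:part}
For a stable lattice there are constants $c,\rho_0,\eps_0>0$ and a stress law $a$, satisfying $(\cA)$ and $(\cB)$ and equal to $W'$ on $\{|z|\leq\rho_0\}$, with the following property. Let
$$
\eps\leq\eps_0,\qquad L\leq L_\eps=\exp\big(\exp(c/\sqrt\eps)\big).
$$
Then, with probability at least $1-1/L_\eps$:
\begin{itemize}
\item in case {\rm (K)}, the particle system started from the perfect lattice at rest satisfies $|\nabla u|\leq\sqrt\eps$ and coincides with the solution of Theorem~\ref{th:order} up to time $L_\eps$;
\item in case {\rm (C)}, the periodic solution of \eqref{eq:main} satisfies $|\nabla u|\leq\sqrt\eps$ and is a trajectory of the particle system. Up to translations, it is asymptotically stable and attracts every trajectory which satisfies $|\nabla u|\leq\rho_0$ at all large times.
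\end{itemize}
\end{thm}

The scale $L_\eps$ is far larger than the scale $\exp(\eps^{-4})$ on which \eqref{eq:cross} acts. For $d=2$, $\kappa(G)>0$ and $\exp(\eps^{-5})\leq L\leq L_\eps$, the same particles thus have Bragg intensity $1-O(\eps^2)$ under (K) and $O(\sqrt\eps)$ under (C). The hypotheses can be checked by hand for the potential of \cite{KKM}.

\begin{prop}\label{prop:discs}
Let $\cL$ be the triangular lattice, with spacing $l$. Let $U(s)=\frac12(r_c-s)_+^2$ with $1<r_c/l<4/3$, and let $p=(1,-i)$. Then the lattice is stable and $\kappa(G)=\kappa_0|G|^2$ with $\kappa_0>0$, for all $m$, $\gamma$ and $\Omega$.
\end{prop}

The packing fraction $1.209$ used in \cite{KKM} corresponds to $r_c/l\approx1.155$. At weak driving, the defect-free steady state of that model therefore loses its Bragg peaks. The decay is slow, and finite simulations may well show a plateau.

\begin{rem}
Theorem~\ref{th:chiral} is informative only for small $\eps$. It takes the phases at different lattice sites to be independent, as do the linear theories \cite{ikeda,IK,KKM}. Theorem~\ref{th:part} says nothing beyond the scale $L_\eps$, where defects may appear. Their effect, a question raised in \cite{MK}, is not settled here.
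\end{rem}

We prove Theorem~\ref{th:order} in Section~\ref{sec:order}, Theorem~\ref{th:chiral} and Remark~\ref{rem:d3} in Section~\ref{sec:chiral}, and Theorem~\ref{th:part} and Proposition~\ref{prop:discs} in Section~\ref{sec:part}.

\section{Long time behaviour under conservative noise}\label{sec:order}

We compare two solutions by means of a quadratic form with a cross term between position and velocity. The device goes back at least to \cite{talay,villani}. In \cite{BGM} it is combined with a synchronous coupling to obtain contraction, and concentration uniform in the number of particles, for Lipschitz perturbations of a confining linear force. A crystal has no confinement, and its relaxation rate is only of order $L^{-2}$. What remains uniform in $L$ is that the dissipation controls the strain, and this is exactly what is needed to absorb a force in divergence form.

With $D_A=\nabla^*A\nabla$, let
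$$
Q(w,v)=\tfrac12\la w,\Gamma w\ra+m\la w,v\ra+m^2\la v,\Gamma^{-1}v\ra+m\la w,\Gamma^{-1}D_Aw\ra .
$$
The operator $\Gamma$ is a scalar Fourier multiplier, so it commutes with $D_A$ and the last term is nonnegative. Since $\frac12s^2-ss'+s'^2$ is positive definite,
\begin{equation}\label{eq:equiv}
c\,(\|w\|^2+m\|v\|^2)\leq Q(w,v)\leq C\,(\|w\|^2+m\|v\|^2).
\end{equation}
When $m=0$ the state of the system is $w$ alone.

\begin{prop}\label{prop:diss}
Let $\delta'<\delta_*$, and suppose that
$$
m\ddot w+\Gamma\dot w+D_Aw=-\nabla^*g,\qquad\|g(t)\|\leq\delta'\|\nabla w(t)\|+\beta(t).
$$
Then $Q=Q(w,\dot w)$ satisfies, with constants which depend on $\delta'$,
\begin{equation}\label{eq:diss}
\frac{dQ}{dt}+c\,\big(\|\nabla w\|^2+m\|\dot w\|^2\big)\leq C\beta^2 .
\end{equation}
If moreover $\sum_xw(x,t)=0$ for all $t$, then
\begin{equation}\label{eq:gap}
\frac{dQ}{dt}+cL^{-2}Q\leq C\beta^2 .
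\end{equation}
\end{prop}

\begin{proof}
Let $\cE=\la w,D_Aw\ra+m\|\dot w\|^2$. The scalar product of the equation with $w+2m\Gamma^{-1}\dot w$ reads
$$
\frac{dQ}{dt}+\cE=-\la g,\nabla w+2m\nabla\Gamma^{-1}\dot w\ra .
$$
The spectrum of $\nabla^*\nabla$ lies in $[0,4|\cR|]$, so $\nabla\Gamma^{-1}$ has norm at most $1/\gamma_*$. By the Cauchy--Schwarz inequality,
$$
\|\nabla w+2m\nabla\Gamma^{-1}\dot w\|\leq\Big(\frac1\lambda+\frac{4m}{\gamma_*^2}\Big)^{1/2}\sqrt\cE=\frac{\sqrt{\lambda\cE}}{\delta_*}.
$$
Also $\|g\|\leq\delta'\sqrt{\cE/\lambda}+\beta$. The right-hand side of the identity is therefore at most $(\delta'/\delta_*)\cE+C\beta\sqrt\cE$, and Young's inequality gives \eqref{eq:diss}. For $w$ of zero sum we have $\|w\|\leq CL\|\nabla w\|$, and \eqref{eq:gap} follows from \eqref{eq:equiv}.
\end{proof}

We shall use Gaussian concentration in the following form \cite{ledoux}. A $K$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $s$ with probability at most $2\exp(-s^2/2K^2)$. The same holds for a continuous function of a Brownian path which is $K$-Lipschitz along the Cameron--Martin space.

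\begin{proof}[Proof of Theorem~\ref{th:order}]
In case (W) the noise is additive and the drift is Lipschitz, so $u(t)$ is a continuous function of the path $B$. Let $u'$ be the solution driven by $B+\int_0^\cdot h$. Then $w=u'-u$ satisfies the hypothesis of Proposition~\ref{prop:diss} with $g=b(\nabla u')-b(\nabla u)+\eps h$, $\delta'=\delta$ and $\beta=\eps\|h\|$. Since $Q$ vanishes initially,
$$
\|u'(t)-u(t)\|^2\leq C\eps^2\int_0^t\|h(s)\|^2\,ds .
$$
In case (K), let $u'$ be driven by another sequence $\eta'$. The proposition applies with $\delta'=(\delta+\delta_*)/2$ and $\beta(t)=\eps\|\eta'_{\lfloor t\rfloor}-\eta_{\lfloor t\rfloor}\|$, and gives
\begin{equation}\label{eq:lipK}
\|u'(t)-u(t)\|^2\leq C\eps^2\sum_{0\leq j\leq t}\|\eta_j'-\eta_j\|^2 .
\end{equation}
In both cases $u(t)$ is a $C\eps$-Lipschitz function of the Gaussian input, which proves \eqref{eq:conc}.

Summing \eqref{eq:main} over $x$ shows that $\bar u(t)=0$. The law of $u(t)$ is invariant under lattice shifts, so $\dE u(x,t)=0$. Applied to the coordinates, \eqref{eq:conc} yields $M=\dE|u(x,t)|^2\leq C\eps^2$. Next,
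$$
I(G)=\frac1{N^2}\sum_{x,y}\dE\cos\big(G\cdot(u(x)-u(y))\big)\geq1-C\eps^2|G|^2 .
$$
The real and imaginary parts of $\sum_xe^{ik\cdot(x+u(x))}$ are $\sqrt N|k|$-Lipschitz in $u$, whence the bound on $S(k)$.

Finally, drive two solutions with zero total displacement and momentum by the same noise. By \eqref{eq:gap} with $\beta=0$, the evolution over a unit time is a strict contraction for the quadratic Wasserstein distance built on $Q$. Its fixed point is the steady state, and it attracts our solution. The bounds pass to the limit.
\end{proof}

\section{Oscillating forces and loss of the Bragg peaks}\label{sec:chiral}

Throughout this section $(\cA)$ and $(\cB)$ hold and $\xi$ is given by (C). We show that an increment of $u$ is close, together with its gradient in the phases, to an explicit trigonometric polynomial of degree two. An integration by parts in the phases then plays the role which the Bogoliubov inequality has in \cite{mermin}. Bounding fluctuations through the sensitivity to the randomness is a standard method in stochastic homogenization, see for instance \cite{GO}.

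We write $\partial$ for the gradient in $\theta=(\theta_x)_{x\in\Lambda}$, $\partial_h$ for the derivative in the direction $h\in\dR^\Lambda$, and $\|\cdot\|_2$ for the norm of $L^2(\dP)$. The uniform law of $\theta$ satisfies the Poincar\'e inequality $\Var\Phi\leq\dE|\partial\Phi|^2$. For fields of period $2\pi/\Omega$, we let $\la g,g'\ra_*$ be the time average of $\la g(t),g'(t)\ra$, with norm $\|\cdot\|_*$. The Fourier transform is $\hat w(k)=\sum_xw(x)e^{-ik\cdot x}$ for $k\in\Lambda^*=L^{-1}\cL^*/\cL^*$. On $\Lambda$ and on $\dB$, $|\cdot|$ is the distance to the origin.

Let
$$
D=\nabla^*A_0\nabla,\qquad P=m\partial_t^2+\Gamma\partial_t+D,\qquad b_0(z)=a(z)-a(0)-A_0z .
$$
Since $|A_0-A|\leq\delta<\lambda$, the eigenvalues $\mu$ of the Hermitian matrix $\hat D(k)$ are comparable to $|k|^2$. The matrix $\hat P(k,\omega)$ is normal, and its eigenvalues have modulus at least $\gamma|\omega|$. They have modulus at least $\mu/2$ if $m\omega^2\leq\mu/2$, and in the opposite case $|\omega|\geq c\mu$. Hence
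\begin{equation}\label{eq:res}
|\hat P(k,\omega)^{-1}|\leq\frac C{|k|^2+|\omega|}.
\end{equation}

Let $u_1$ be the solution of $Pu_1=\xi/\eps$ which oscillates at frequency $\Omega$, and let $z_1=\nabla u_1$. Explicitly,
$$
z_1(x,t)=\re\big(e^{i\Omega t}\zeta(x)\big),\qquad
\zeta(x)=\sum_{x'}\varphi_L(x-x')e^{i\theta_{x'}},\qquad
\varphi_L(x)=\frac1N\sum_{k\in\Lambda^*}\varphi(k)e^{ik\cdot x}.
$$
The kernel $\varphi_L$ is the periodisation of the Fourier coefficients of the smooth function $\varphi$, so $\sum_x(1+|x|)|\varphi_L(x)|\leq C$. Together with \eqref{eq:res} this gives
\begin{equation}\label{eq:z1}
|z_1|\leq C,\qquad\|\partial_hu_1(t)\|+\|\partial_hz_1(t)\|\leq C\|h\|,\qquad
\sum_x|\partial_h\partial_{h'}z_1(x,t)|\leq C\|h\|\,\|h'\| .
\end{equation}

\begin{prop}\label{prop:per}
In any dimension, \eqref{eq:main} has a unique solution $u=\eps u_1+w$ of period $2\pi/\Omega$ with $\sum_xw(x,t)=0$. Every solution converges to $u$ plus a constant. The solution $u$ is $C^1$ in $\theta$, and its law is invariant under shifts of space and time. Its strain $z=\nabla u$ satisfies
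\begin{equation}\label{eq:sens}
\sup_t\|\partial_hz(t)\|\leq C\eps\|h\|
\end{equation}
and
\begin{equation}\label{eq:close}
\dE|z(x,t)-\eps z_1(x,t)|^2\leq C\eps^4 .
\end{equation}
If $\psi:\Lambda\to\dR^d$ has zero sum and $f_\psi=-\nabla D^{-1}\psi$, then for each $t$
\begin{equation}\label{eq:split}
\la\psi,u(t)\ra=\la f_\psi,b_0(z)\ra_*+Y,\qquad|\partial Y|\leq C\eps\|\psi\| .
\end{equation}
The constants in \eqref{eq:sens} and \eqref{eq:split} do not involve $a''$ or $a'''$.
\end{prop}

\begin{proof}
The equation for $w$ is
$$
m\ddot w+\Gamma\dot w+D_Aw=-\nabla^*g,\qquad g=b(\nabla w+\eps z_1)-b(\eps z_1)+b_0(\eps z_1).
$$
The spatial mean of any solution satisfies $m\ddot{\bar w}+\gamma\dot{\bar w}=0$, so it converges, and it does not affect the other modes. On states of zero sum, \eqref{eq:gap} applied to the difference of two solutions shows that the period map is a strict contraction for the norm $\sqrt Q$. This gives existence, uniqueness and attraction, and smoothness follows from the implicit function theorem. A shift in space permutes the phases and a shift in time adds the same angle to all of them, so the law of $u$ is invariant.

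Integrating \eqref{eq:diss} over a period, with $\beta=\|b_0(\eps z_1)\|\leq C\eps^2\sqrt N$, we get $\|\nabla w\|_*^2\leq C\eps^4N$. This is \eqref{eq:close}, by invariance of the law. The derivative $\partial_hw$ solves the same type of equation, with
$$
\partial_hg=b'(z)\nabla\partial_hw+\eps\,b_0'(z)\,\partial_hz_1 .
$$
The same argument and \eqref{eq:z1} give
\begin{equation}\label{eq:sensav}
\|\partial_hz\|_*\leq C\eps\|h\| .
\end{equation}

The equation for $w$ can also be written as $Pw=-\nabla^*b_0(z)$. We expand it in Fourier series in time. The time average of $w$ is $-D^{-1}\nabla^*$ applied to that of $b_0(z)$, and it contributes $\la f_\psi,b_0(z)\ra_*$ to $\la\psi,u(t)\ra$. For the harmonic $j\neq0$ we have $|\hat P(k,j\Omega)^{-1}|\leq C/|j|$. Since $\sum j^{-2}<\infty$, the oscillating part of $w(t)$ is a linear function of $b_0(z)$, bounded from $\|\cdot\|_*$ to $\|\cdot\|$. With \eqref{eq:z1} and \eqref{eq:sensav} this proves \eqref{eq:split}.

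Finally take $\psi=\nabla^*g'$, for which $\|\psi\|+\|f_\psi\|\leq C\|g'\|$. Then \eqref{eq:split} and \eqref{eq:sensav} give $|\la g',\partial_hz(t)\ra|\leq C\eps\|g'\|\,\|h\|$, which is \eqref{eq:sens}.
\end{proof}

We now fix $G\in\dR^d$, on which the constants may depend, a time $t$ and a site $y$. We take $\psi=G(\mathbf 1_y-\mathbf 1_0)$ and put
$$
f=f_\psi,\qquad F=G\cdot\big(u(y,t)-u(0,t)\big),\qquad H=\la f,q(z_1,z_1)\ra_*,\qquad\ell=\ell_y=\log(2+|y|).
$$
Both $\psi$ and $f$ have zero sum, so $\dE F=\dE H=0$. For $k\neq0$, with $n=k/|k|$,
\begin{equation}\label{eq:fhat}
\hat f(k)=(1-e^{-ik\cdot y})\Big(\frac{i\,e_n}{|k|}+O(1)\Big),\qquad e_n=\big((n\cdot r)\,D_0(n)^{-1}G\big)_{r\in\cR}.
\end{equation}
We also note that
\begin{equation}\label{eq:MI}
M=\frac1{2N}\sum_y\dE|u(y)-u(0)|^2,\qquad I(G)=\frac1N\sum_y\dE\,e^{iG\cdot(u(y)-u(0))}.
\end{equation}
If $d\geq3$, then \eqref{eq:fhat} gives $\|f\|\leq C$. Hence $|\partial F|\leq C\eps$ by Proposition~\ref{prop:per}, and the Poincar\'e inequality proves Remark~\ref{rem:d3}. From now on $d=2$ and $\eps\leq1$.

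\begin{lem}\label{lem:H}
We have $\|f\|^2\leq C\ell$. The variance $V=\dE H^2$ and the gradient of $H$ satisfy
$$
V=2\kappa(G)\ell+O(1),\qquad|\partial H|^2\leq C\ell,\qquad\big\||\partial H|^2-2V\big\|_2\leq C\sqrt V .
$$
For every complex $C^1$ function $\Phi$ of the phases,
\begin{equation}\label{eq:ibp}
2\,\dE[H\Phi]=\dE[\partial H\cdot\partial\Phi].
\end{equation}
\end{lem}

\begin{proof}
{\bf 1.} For a smooth function $\beta$ on $S^1$ we have, uniformly in $L$ and $y$,
\begin{equation}\label{eq:log}
\frac1N\sum_{k\in\Lambda^*\setminus\{0\}}|1-e^{ik\cdot y}|^2\,\frac{\beta(k/|k|)}{|k|^2}=\frac{2\ell}{(2\pi)^2}\int_{S^1}\beta+O(1).
\end{equation}
Indeed the regions $|k|\leq C/|y|$ and $|k|\geq c$ contribute $O(1)$. We remove them by a smooth cutoff and write $|1-e^{ik\cdot y}|^2=2-2\cos(k\cdot y)$. The truncated function $\beta(k/|k|)|k|^{-2}$ has gradient $O(|k|^{-3})$, whose integral is $O(|y|)$. The constant $2$ therefore gives a Riemann sum for the main term, with error $O(|y|/L)=O(1)$. For the cosine, choose a basis vector $k_0$ of $L^{-1}\cL^*$ with $|1-e^{ik_0\cdot y}|\geq c|y|/L$. A summation by parts along $k_0$ bounds this part by $C(L/|y|)\cdot|y|/L=C$.

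From \eqref{eq:fhat} and \eqref{eq:log} we get $\|f\|^2\leq C\ell$. Also $\sup|f|\leq N^{-1}\sum_k|\hat f(k)|\leq C$.

\smallskip
{\bf 2.} Averaging in time gives $H=\sum_xf(x)\cdot\tau(x)$, with the static stress $\tau=\frac12q(\zeta,\bar\zeta)$. Up to a constant which depends neither on $x$ nor on $\theta$,
$$
\tau(x)=\frac12\sum_{x'\neq x''}q\big(\varphi_L(x-x'),\overline{\varphi_L(x-x'')}\big)\,e^{i(\theta_{x'}-\theta_{x''})}.
$$
The constant does not contribute to $H$. The exponentials are orthonormal eigenfunctions of the Laplacian in $\theta$, with eigenvalue $-2$. This proves \eqref{eq:ibp}, and in particular $\dE|\partial H|^2=2V$.

By \eqref{eq:z1} we have $|\partial H|\leq C\|f\|$, and the Hessian of $H$ has operator norm at most $C\sup|f|\leq C$. The Poincar\'e inequality then gives $\Var(|\partial H|^2)\leq C\,\dE|\partial H|^2\leq CV$.

\smallskip
{\bf 3.} It remains to compute $V$. By orthonormality,
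$$
|\Cov(\tau(x),\tau(0))|\leq C\Big(\sum_{x'}|\varphi_L(x-x')|\,|\varphi_L(-x')|\Big)^2,
$$
and the sum of the right-hand side against $1+|x|$ is bounded. The spectral density $\Sigma(k)$ of the stationary field $\tau$ is therefore bounded and equal to $\Sigma(0)+O(|k|)$. By Parseval's identity,
$$
\sum_x\tau(x)=\sum_{x',x''}J_L(x''-x')\,e^{i(\theta_{x'}-\theta_{x''})},\qquad J_L(x)=\frac1N\sum_{k\in\Lambda^*}J(k)e^{ik\cdot x}.
$$
Hence, for $e\in\cZ$,
$$
e\cdot\Sigma(0)e=\frac1N\Var\Big(e\cdot\sum_x\tau(x)\Big)=\sum_{x\neq0}|e\cdot J_L(x)|^2=\Var_k[e\cdot J(k)]+O(|e|^2/L).
$$
Note that $e_n\cdot J(k)=G\cdot D_0(n)^{-1}\sigma(k)n$, and that $1/L\leq C|k|$ on $\Lambda^*\setminus\{0\}$. Inserting \eqref{eq:fhat} into $V=N^{-1}\sum_k\hat f(k)^*\Sigma(k)\hat f(k)$, we obtain the sum in \eqref{eq:log}, with $\beta$ the integrand of \eqref{eq:kappa}. The error is at most $CN^{-1}\sum_{k\neq0}|k|^{-1}\leq C$.
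\end{proof}

The next estimate is the key step. It says that the second-order expansion in $\eps$ has a small relative error at arbitrarily large distances.

\begin{lem}\label{lem:approx}
We have
$$
\|F-\eps^2H\|_2\leq\|\partial(F-\eps^2H)\|_2\leq C\,(\eps+\eps^3\sqrt\ell).
$$
\end{lem}

\begin{proof}
The first inequality is the Poincar\'e inequality. By \eqref{eq:split}, the second one will follow from $\|\partial R\|_2\leq C\eps^3\|f\|$, where $R=\la f,b_0(z)\ra_*-\eps^2H$.

Let $\cK$ be the operator on periodic fields with symbol $-\hat\nabla\hat P(k,j\Omega)^{-1}\hat\nabla^*$, set to zero at $k=0$. It is bounded for $\|\cdot\|_*$ by \eqref{eq:res}, and $z=\eps z_1+\cK b_0(z)$. Let $T(x,t)$ be the matrix $2q(z_1(x,t),\cdot)$, which is bounded. Then
$$
\partial_hH=\la f,T\partial_hz_1\ra_*,\qquad\eps\,\partial_hz_1=\partial_hz-\cK\big(b_0'(z)\partial_hz\big).
$$
It follows that $\partial_hR=\la X,\partial_hz\ra_*$, where
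$$
X=\big(b_0'(z)-\eps T\big)^{\top}f+\eps\,b_0'(z)^{\top}\phi,\qquad\phi=\cK^*(T^{\top}f).
$$
In view of \eqref{eq:sens}, it suffices to prove that $\dE\|X\|_*^2\leq C\eps^4\|f\|^2$.

By $(\cB)$ we have $|b_0'(z)-\eps T|\leq C|z-\eps z_1|+C\eps^2$. As $f$ is deterministic, \eqref{eq:close} gives the required bound for the first term of $X$.

For the second term, $|b_0'(z)|\leq C\eps+C\min(1,|z-\eps z_1|)$, so \eqref{eq:close} gives $\dE|b_0'(z)|^4\leq C\eps^4$ at every point $(x,t)$. At such a point, $\phi$ is a linear combination of the $\cos\theta_{x'}$ and $\sin\theta_{x'}$ with deterministic coefficients. Expanding the fourth power and using independence, we get $\dE|\phi|^4\leq C(\dE|\phi|^2)^2$. The Cauchy--Schwarz inequality at each point now yields
$$
\dE\|b_0'(z)^{\top}\phi\|_*^2\leq C\eps^2\,\dE\|\phi\|_*^2\leq C\eps^2\|f\|^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chiral}]
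{\it Step 1: mean square displacement.} Lemmas~\ref{lem:H} and~\ref{lem:approx} give
$$
|\dE F^2-2\kappa(G)\eps^4\ell|\leq C(\eps^2+\eps^3\sqrt\ell+\eps^5\ell)\leq C(\eps+\eps^5\ell).
$$
We sum over an orthonormal basis of vectors $G$ and average over $y$. Since
\begin{equation}\label{eq:avlog}
\frac1N\sum_y|\ell_y-\log L|\leq C,
\end{equation}
we obtain \eqref{eq:msd} from \eqref{eq:MI}.

\medskip
{\it Step 2: integration by parts.} From now on $\kappa=\kappa(G)>0$. We claim that, for every complex $C^1$ function $\Phi$ of the phases,
\begin{equation}\label{eq:key}
\big|\dE[\Phi e^{iF}]\big|\leq C_1\eps\|\Phi\|_2+\frac{C}{\eps^2\sqrt\ell}\big(\|\Phi\|_2+\|\partial\Phi\|_2\big).
\end{equation}
This is trivial when $\ell$ is bounded, so by Lemma~\ref{lem:H} we may assume that $\kappa\ell\leq V\leq C\ell$. Formula \eqref{eq:ibp}, applied to $\Phi e^{iF}$, reads
$$
i\,\dE\big[\Phi e^{iF}\,\partial H\cdot\partial F\big]=\dE\big[e^{iF}(2H\Phi-\partial H\cdot\partial\Phi)\big].
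$$
The modulus of the right-hand side is at most $C\sqrt\ell\,(\|\Phi\|_2+\|\partial\Phi\|_2)$. On the left,
$$
\partial H\cdot\partial F=2\eps^2V+\eps^2\big(|\partial H|^2-2V\big)+\partial H\cdot\partial(F-\eps^2H),
$$
and by the two lemmas the last two terms have $L^2$ norm at most $C(\eps\sqrt\ell+\eps^3\ell)$. Dividing by $2\eps^2V$ gives \eqref{eq:key}.

\medskip
{\it Step 3: the power law.} We use the differential equation for the characteristic function, as in \cite{NOL}. By \eqref{eq:ibp} and Lemma~\ref{lem:H}, for $s\geq0$,
$$
\frac d{ds}\,\dE e^{isH}=-\frac s2\,\dE\big[|\partial H|^2e^{isH}\big]=-sV\,\dE e^{isH}+O(s\sqrt V).
$$
Hence $|\dE e^{isH}-e^{-s^2V/2}|\leq C(1-e^{-s^2V/2})/\sqrt V\leq Cs$, the case $V=0$ being trivial. Taking $s=\eps^2$ and using both lemmas, we find
$$
\big|\dE e^{iF}-e^{-\kappa\eps^4\ell}\big|\leq C(\eps+\eps^3\sqrt\ell).
$$
By \eqref{eq:key} with $\Phi=1$, the same quantity is also at most $C\eps+C/(\eps^2\sqrt\ell)$. The smaller of $\eps^3\sqrt\ell$ and $1/(\eps^2\sqrt\ell)$ is at most $\sqrt\eps$. Therefore
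$$
\big|\dE\,e^{iG\cdot(u(y)-u(0))}-(2+|y|)^{-\kappa\eps^4}\big|\leq C\sqrt\eps
$$
for all $L$ and $y$. With \eqref{eq:MI} and \eqref{eq:avlog} this proves \eqref{eq:cross}.

\medskip
{\it Step 4: the limit at fixed $\eps$.} Assume that $C_1\eps<1$. Choose a sequence $L\to\infty$ along which $I(G)$ tends to its upper limit and $\dE e^{iG\cdot(u(y)-u(0))}$ converges for every $y\in\cL$. The limit is a positive definite function of $y$. By Herglotz's theorem it is the Fourier transform of a probability measure $\mu$ on $\dB$.

Let $\Box_R$ be a lattice box of side $R$, and put
$$
Z_R(x)=R^{-2}\sum_{x'\in\Box_R}e^{iG\cdot u(x+x')},\qquad d_R(k)=\Big|R^{-2}\sum_{x'\in\Box_R}e^{ik\cdot x'}\Big|^2 .
$$
Along our sequence, $\dE|Z_R(x)|^2$ converges to $I_R=\int d_R\,d\mu$, and $I_R\to\mu(\{0\})$ as $R\to\infty$. Jensen's inequality gives $I(G)\leq\dE|Z_R(0)|^2$. It is thus enough to show that $\mu(\{0\})=0$.

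Fix $R$. The variable $\Psi(x)=e^{-iG\cdot u(x)}Z_R(x)$ is bounded by $1$, and it is a smooth Lipschitz function of the strains within a distance $CR$ of $x$. By \eqref{eq:sens}, $|\partial\Psi(x)|\leq C_R$. We apply \eqref{eq:key} to $\Phi=\Psi(y)\overline{\Psi(0)}$ and use shift invariance. This gives, for all $x$ and $y$,
$$
\big|\dE\,Z_R(y)\overline{Z_R(x)}\big|\leq C_1\eps\,\big(\dE\,|Z_R(x)|^2|Z_R(y)|^2\big)^{1/2}+C_R\,\eps^{-2}\ell_{y-x}^{-1/2}.
$$
Average over $x,y\in\Box_{R'}$ and use the concavity of the square root:
\begin{equation}\label{eq:block}
\dE\Big|R'^{-2}\sum_{x\in\Box_{R'}}Z_R(x)\Big|^2\leq C_1\eps\,\Big\|R'^{-2}\sum_{x\in\Box_{R'}}|Z_R(x)|^2\Big\|_2+o(1),
\end{equation}
where $o(1)$ vanishes when $L\to\infty$ and then $R'\to\infty$.

As $L\to\infty$, the left-hand side of \eqref{eq:block} tends to $\int d_Rd_{R'}\,d\mu\geq\mu(\{0\})$. Since $|Z_R|=|\Psi|$, the average on the right is a $(C_R/R')$-Lipschitz function of $z(t)$ for the norm $\|\cdot\|$. By \eqref{eq:sens} and the Poincar\'e inequality its variance is at most $C_R/R'^2$, while its mean tends to $I_R$. Letting $L\to\infty$ and then $R'\to\infty$, we get $\mu(\{0\})\leq C_1\eps I_R$. The constant $C_1$ does not depend on $R$, so
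$$
\mu(\{0\})\leq C_1\eps\,\mu(\{0\}).
$$
Hence $\mu(\{0\})=0$, and \eqref{eq:zero} is proved.
\end{proof}

\section{Particle systems and the example of harmonic discs}\label{sec:part}

To transfer our results to particles we need a bound on the strain at every site. Each dyadic range of wave numbers can contribute $O(\eps)$ to it, so a deterministic bound covers only finitely many ranges. The remaining long waves are handled by concentration, which improves exponentially with the number of ranges removed. This is the origin of the double exponential.

Let $A_0=W''(0)$, and let $\vartheta$ be a smooth function on $\cZ$, equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq2$. For small $\rho$ we put
$$
a_\rho(z)=W'(0)+A_0z+b_\rho(z),\qquad b_\rho(z)=\vartheta(z/\rho)\big(W'(z)-W'(0)-A_0z\big).
$$
Then $|b_\rho|\leq C\rho^2$ and $|b_\rho'|\leq C\rho$. We fix $\rho_0$ so small that, for all $\rho\leq\rho_0$, the law $a_\rho$ satisfies $(\cB)$, and $(\cA)$ with $A=A_0$ and $\delta=\delta_*/2$. We also require that only the bonds of $\cR$ interact when $|\nabla u|\leq\rho_0$. The stress law of Theorem~\ref{th:part} is $a=a_{\rho_0}$.

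Let $\chi$ be a smooth even function, equal to $1$ near $k=0$ and supported in a small ball. For $j\geq0$ we view $\chi_j(k)=\chi(2^jk)$ as a function on $\dB$, and we let $\Pi_j$ be the corresponding Fourier multiplier. By scaling, the kernel of $\Pi_j$ is bounded in $\ell^1$, uniformly in $j$ and $L$.

\begin{lem}\label{lem:LP}
Let $Pw=-\nabla^*g$, where either $w$ has zero initial data, or $w$ and $g$ are periodic in time. Then, for all $j_0\geq1$,
$$
\sup_{x,t}|(1-\Pi_{j_0})\nabla w|\leq Cj_0\sup_{x,t}|g| .
$$
\end{lem}

\begin{proof}
In the first case we extend $w$ and $g$ by zero to negative times. Every mode $k\neq0$ of $P$ is exponentially stable. In both cases, therefore, $(1-\Pi_{j_0})\nabla w=\sum_{j=0}^{j_0}K_j*g$, where $g$ is extended periodically in space and $K_j$ is the kernel on $\cL\times\dR$ with symbol
$$
\hat K_j(k,\omega)=-(\chi_{j-1}-\chi_j)\,\hat\nabla\hat P(k,\omega)^{-1}\hat\nabla^*,\qquad\chi_{-1}=1 .
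$$
On its support $|k|$ is comparable to $2^{-j}$. For $i\in\{0,1\}$ and $(\alpha,i)\neq0$, the definition of $\hat P$ gives
$$
|\partial_k^\alpha\partial_\omega^i\hat P|\leq C_\alpha|k|^{-|\alpha|-2i}(|k|^2+|\omega|).
$$
With \eqref{eq:res} and the Leibniz rule we obtain, for all $\alpha$ and $i\in\{0,1\}$,
$$
|\partial_k^\alpha\partial_\omega^i\hat K_j|\leq C_\alpha\,2^{j|\alpha|}\,4^{ji}\,(1+4^j|\omega|)^{-1}.
$$
Consider the weight $(1+2^{-j}|x|)^d(1+4^{-j}|t|)$. By Plancherel's theorem its product with $K_j$ has $L^2$ norm at most $C2^{-j(d+2)/2}$. Its inverse has $L^2$ norm at most $C2^{j(d+2)/2}$. Thus $K_j$ has $L^1$ norm at most $C$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:part}]
Take $\eps$ small and $\rho=\sqrt\eps\leq\rho_0/2$. Let $\tilde u$ be the solution of \eqref{eq:main} for the stress law $a_\rho$, started from rest in case (K) and periodic in case (C). We show that $|\nabla\tilde u|\leq\sqrt\eps$ on $\Lambda\times[0,L_\eps]$ with the stated probability.

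\medskip
{\it Step 1: short waves.} Put $w=\tilde u$ in case (K) and $w=\tilde u-\eps u_1$ in case (C). In both cases $Pw=-\nabla^*g$ with $|g|\leq C\rho^2+\eps\leq C\eps$. By Lemma~\ref{lem:LP} and \eqref{eq:z1},
$$
|(1-\Pi_{j_0})\nabla\tilde u|\leq Cj_0\eps\leq\tfrac12\sqrt\eps\qquad\text{for }j_0=\lfloor c_1/\sqrt\eps\rfloor,
$$
if $c_1$ is a small enough constant.

\medskip
{\it Step 2: long waves.} The strain has no zero mode. Each coordinate of $\Pi_{j_0}\nabla\tilde u(x,t)$ is therefore of the form $\la g',\nabla\tilde u(t)\ra$, where $g'$ is deterministic, has zero sum, and satisfies
$$
\|g'\|^2\leq\frac CN\,\#\big\{k\in\Lambda^*:\,0<|k|\leq C2^{-j_0}\big\}\leq C2^{-j_0d}.
$$
This variable is centred, by shift invariance. By \eqref{eq:lipK} or \eqref{eq:sens}, whose constants are uniform in $\rho\leq\rho_0$, it is a $C\eps2^{-j_0d/2}$-Lipschitz function of $\eta$ or of $\theta$. A uniform phase is a Lipschitz function of a standard Gaussian variable. Gaussian concentration thus gives, for small $\eps$,
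$$
\dP\big(|\Pi_{j_0}\nabla\tilde u(x,t)|>\tfrac14\sqrt\eps\big)\leq C\exp(-2^{j_0}).
$$

Next, \eqref{eq:gap} with $\delta'=0$ and $\beta=C\eps\sqrt N$ gives $Q(w,\dot w)\leq CL^{d+2}$ at all times. Hence $\|\dot w\|\leq CL^{1+d/2}$, by \eqref{eq:equiv} if $m>0$ and by the equation if $m=0$. The field $\Pi_{j_0}\nabla\tilde u$ then varies by at most $\frac14\sqrt\eps$ over time intervals of length $c'\sqrt\eps\,L^{-1-d/2}$, for a constant $c'>0$. A union bound over all sites and over a time grid of this mesh shows that $|\Pi_{j_0}\nabla\tilde u|\leq\frac12\sqrt\eps$ on $\Lambda\times[0,L_\eps]$, outside an event of probability at most
$$
C\eps^{-1/2}L_\eps^{2+3d/2}\exp(-2^{j_0}).
$$
If the constant $c$ in $L_\eps$ is less than $c_1\log2$, this is at most $1/L_\eps$ for small $\eps$.

\medskip
{\it Step 3: conclusion.} On the remaining event $|\nabla\tilde u|\leq\sqrt\eps$ up to time $L_\eps$, and at all times in case (C) by periodicity. For such strains $a_\rho=a_{\rho_0}=W'$. By uniqueness, $\tilde u$ is then both the corresponding solution of \eqref{eq:main} for $a=a_{\rho_0}$ and a trajectory of the particles.

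In case (C), a particle trajectory which eventually satisfies $|\nabla u|\leq\rho_0$ solves \eqref{eq:main} from then on. It converges to a translate of $\tilde u$ by Proposition~\ref{prop:per}. By \eqref{eq:diss} and \eqref{eq:equiv}, a solution of \eqref{eq:main} which starts close enough to $\tilde u$ stays close to it, and in particular keeps its strain below $\rho_0$. This proves the stability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discs}]
Since $l<r_c<\sqrt3\,l$, we have $\cR=\{\pm le_1,\pm le_2,\pm le_3\}$, where the unit vectors $e_j$ satisfy $e_1+e_2+e_3=0$. Let
$$
w_j=|e^{ilk\cdot e_j}-1|^2,\qquad w=w_1+w_2+w_3,\qquad E=\sum_jw_j\,e_j\otimes e_j .
$$
The eigenvalues of $E$ are $\frac12\big(w\pm(\sum_jw_j^2-\sum_{i<j}w_iw_j)^{1/2}\big)$. The numbers $\sqrt{w_j}$ are the sides of the triangle with vertices $1$, $e^{ilk\cdot e_1}$ and $e^{ilk\cdot(e_1+e_2)}$. Heron's formula therefore gives $\sum_jw_j^2\leq2\sum_{i<j}w_iw_j$, which is equivalent to
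$$
\tfrac14w\leq E\leq\tfrac34w .
$$
For $s$ near $1$, the Hessian of $U(|\cdot|)$ at $sle_j$ is $\mathrm{Id}-\frac{r_c}{sl}(\mathrm{Id}-e_j\otimes e_j)$. The lattice dilated by the factor $s$ thus has the dynamical matrix
$$
\hat D_s(k)=w-\frac{r_c}{sl}\,(w-E).
$$
In particular $\hat D=\hat D_1\geq\big(1-\frac{3r_c}{4l}\big)w$. As $\hat\nabla^*\hat\nabla=2w$, the lattice is stable.

The dilation corresponds to the strain $(s-1)(r)_{r\in\cR}$. With $v=\hat P(k,\Omega)^{-1}p\neq0$, the symmetry of $W'''(0)$ gives, for $k\neq0$,
$$
\tr\sigma(k)=\frac14W'''(0)\big[(r)_{r\in\cR},\varphi(k),\overline{\varphi(k)}\big]
=\frac14\,\frac d{ds}\Big|_{s=1}v^*\hat D_s(k)v=\frac{r_c}{4l}\,v^*(w-E)v>0 .
$$
Hence the form $\kappa$ is not zero.

The rotation $O$ of angle $\pi/3$ preserves the lattice and the potential, and it multiplies $p$ by a number of modulus one. Therefore $\sigma(Ok)=O\sigma(k)O^\top$ and $D_0(On)=OD_0(n)O^\top$, so that $\kappa(OG)=\kappa(G)$. A quadratic form on $\dR^2$ with this invariance is a multiple of $|G|^2$.
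\end{proof}

\end{document}
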